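\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TMO}{T^\circ\!M}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\Exp}{\operatorname{Exp}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The development of isotropic sprays and the global projective
Finsler metrizability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that an isotropic spray on a manifold of dimension $n\geq3$
determines a developing map from the universal cover to the $n$-sphere,
although such a spray need not be projectively flat. It follows that a
simply connected manifold carries an isotropic spray, or a Finsler
function of scalar flag curvature, exactly when it is the standard
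sphere or is non-compact and parallelizable. We use the developing map
to prove that, when the fundamental group is finite, every global
positive quasi-definite multiplier of an isotropic spray is the Hessian
of a global Finsler function. We also characterize the Hopf-Rinow
property of isotropic sprays by a projectively-invariant completeness
condition. Finally we exhibit isotropic sprays on the 3-sphere, with all
geodesics closed, which are not projectively metrizable.
\end{abstract}

\subsubsection*{MSC}
53C60, 53C22, 53A20

\subsubsection*{Keywords}
Isotropic spray; scalar flag curvature; developing map; projective
metrizability; multiplier; Hopf-Rinow property.

\section{Introduction}

A spray on a manifold $M$ assigns a geodesic to each non-zero tangent
vector, and a projective class consists of all the sprays which have the
same geodesics, regarded as oriented paths. A spray is {\em isotropic},
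or of scalar curvature, if its Jacobi endomorphism has the form
\[
R^i_j=R\delta^i_j-\tau_jy^i .
\]
This is equivalent to the vanishing of its Weyl curvature, and so is a
property of the class. Projectively flat sprays are isotropic, as are
the geodesic sprays of Finsler functions of scalar flag curvature. An
isotropic spray need not be projectively flat, because its Douglas
tensor need not vanish.

The projective Finsler metrizability problem asks which classes are the
geodesic classes of Finsler functions. For isotropic classes its
integrability conditions hold identically \cite{BM,Cr}, and the
questions which remain are global ones. Crampin, Mestdag and Saunders
\cite{CMS} formulated the problem in terms of a multiplier, a tensor
which is to be the Hessian of the Finsler function. They found that even
a globally-defined multiplier of the right sign leaves two obstacles. The
local functions with this Hessian may fail to fit together, the
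obstruction lying in $H^2(M)$. And if they do fit together it may be
impossible to make the result positive. They ended by asking how
completeness and the Hopf-Rinow property could be brought into the
theory in projectively-invariant terms.

There is also a prior question:\ which manifolds carry isotropic sprays
at all? In the projectively flat case one has the classical method of
development, due to Ehresmann and Kuiper \cite{Ehr,Kui}, and the
vanishing of the real Pontryagin classes, proved for sprays by Shen and
Zhao \cite{SZ}. Both arguments need the Douglas tensor to be zero.
Rigidity theorems such as that of Mo and Shen \cite{MoS} assume that a
Finsler function is given, with curvature of one sign. The recent global
results of Duanmu and Yang \cite{DY} concern the metrizability of a
single parametrized spray, which is a different problem. Li and Shen
\cite{LS} pose the problem of understanding closed manifolds with sprays
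of scalar curvature.

Our main result is that the method of development works for every
isotropic spray when $n=\dim M\geq3$. There is a local diffeomorphism
from the universal cover $\Mt$ to $S^n$, equivariant under an action of
$\pi_1(M)$ by diffeomorphisms, which takes the geodesics issuing from any
point to the meridians of a system of polar coordinates
(Theorem~\ref{dev}). We do not assume that the spray is reversible,
complete, analytic or metrizable. This determines the simply connected
manifolds which carry isotropic sprays (Theorem~\ref{top}). It shows that
both of the obstacles found in \cite{CMS} disappear for isotropic sprays
when $\pi_1(M)$ is finite (Theorem~\ref{fins}). And it answers the closing
question of that paper in the isotropic case (Theorem~\ref{HR}). The
existence of a global multiplier, on the other hand, is not automatic,
even on $S^3$ (Theorem~\ref{ex}).

The local ingredients of the construction are not new. We use a
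non-linear connection on $TM\oplus\R$. For an affine spray it is the
tractor connection of \cite{BEG}, and in general it is closely related to
the Berwald-Thomas-Whitehead connection of Crampin and Saunders
\cite{CS}. Its flatness away from the axis $y=0$ is a form of the twistor
integrability of torsion-free path geometries \cite{Gro}. The leaves of
the corresponding foliation were studied globally by LeBrun and Mason
\cite{LM}, in the setting of Zollfrei four-manifolds. What we add is that
the flat connection extends across the axis, where it is not smooth, and
that the axis itself then provides a smooth developing map.

Sections 2 and 3 describe the connection and its relation to geodesics.
The developing map is constructed in Section 4, and applied to multipliers
in Section 5 and to the Hopf-Rinow property in Section 6. Section 7
explains what fails in two dimensions, and Section 8 contains the example.
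Two appendices collect standard formulas.

Manifolds are smooth, connected, paracompact and without boundary. Sprays,
multipliers and Finsler functions are smooth on the whole slit tangent
bundle $\TMO$. Finsler functions are positive, positively homogeneous and
strongly convex. Except in Section 7 we suppose that $n\geq3$.

\section{A flat connection}

We begin by selecting a convenient spray from the class. The identities in
the following lemma are known (see \cite{BC,Shchi}), but the proof is short
and shows where the dimension enters.

\begin{lem}\label{norm}
An isotropic projective class contains a spray for which
\[
[H_j,H_k]=\rho_jV_k-\rho_kV_j,\quad
V_j(\rho_k)=V_k(\rho_j),\quad H_j(\rho_k)=H_k(\rho_j),
\]
where the tensor $\rho_j$ is positively homogeneous of degree 1 and
$\rho_jy^j=R$.
\end{lem}

\begin{proof}
Choose a positive density on $M$, and use coordinates in which it is
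$|dx^1\wedge\dots\wedge dx^n|$. Then $\Gamma^i_i$ is a function on $\TMO$,
which a projective change alters by $(n+1)P$. So there is a spray in the
class with $\Gamma^i_i=0$. Its fields $H_j$ are divergence-free in the
coordinates $(x,y)$. The same is then true of their brackets, which is to
say that $V_i(R^i_{jk})=0$.

Put $\rho_j=\frac13(V_j(R)+\tau_j)$. Since $\tau_jy^j=R$ we have
$\rho_jy^j=R$, and
\[
R^i_{jk}=\rho_k\delta^i_j-\rho_j\delta^i_k+\beta_{jk}y^i,\qquad
\beta_{jk}=V_j(\rho_k)-V_k(\rho_j).
\]
Thus $0=V_i(R^i_{jk})=(n+1)\beta_{jk}$, which gives the first two
identities. The Jacobi identity for $H_j,H_k,H_l$ now says that the cyclic
sum of $(H_j(\rho_k)-H_k(\rho_j))V_l$ is zero. As $n\geq3$ we may take $l$
different from $j$ and $k$, and the third identity follows.
\end{proof}

We work with such a spray unless we say otherwise. On $TM\oplus\R$, with
fibre coordinates $(y^i,s)$, the vector fields
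\[
D_j=H_j-sV_j+\rho_j\frac{\partial}{\partial s}
\]
span the horizontal spaces of a non-linear connection. Where $y\neq0$ they
are smooth, and they commute:
\begin{align*}
[D_j,D_k]&=[H_j,H_k]-\rho_jV_k+\rho_kV_j-s\big([V_j,H_k]-[V_k,H_j]\big)\\
&\quad+\big(H_j(\rho_k)-H_k(\rho_j)-sV_j(\rho_k)+sV_k(\rho_j)\big)
\frac{\partial}{\partial s}=0.
\end{align*}
The coefficients $\Gamma^i_j$ and $\rho_j$ are homogeneous of degree 1. If
we give them the value 0 at $y=0$, the $D_j$ become locally Lipschitz
everywhere.

The $D_j$ are invariant under positive dilations of the fibres. They
therefore pass to the bundle of $n$-spheres $\Sigma\to M$ whose points are
the rays $[y,s]$ in $TM\oplus\R$. We call $[0,1]$ and $[0,-1]$ the
{\em north\/} and {\em south poles\/} of $\Sigma_x$, and all other points
{\em regular}. For fixed $y\neq0$ the points $[y,s]$ form a
{\em meridian}, along which $s$ decreases from north to south.

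Since the fibres are compact and the $D_j$ are locally Lipschitz, parallel
transport in $\Sigma$ is defined along every piecewise smooth path. It is a
homeomorphism of fibres, and is locally Lipschitz in the initial point and
in any parameters on which the path depends smoothly.

\begin{prop}\label{flat}
Parallel transport in $\Sigma$ depends only on the homotopy class of the
path, with its ends held fixed.
\end{prop}

\begin{proof}
Let $c(t,u)$, $0\leq t,u\leq1$, be a smooth homotopy of paths from $x$ to
$x'$. Transporting the two poles at $c(t,u)$ back to $x$ along $c(\cdot,u)$
defines two Lipschitz maps $[0,1]^2\to\Sigma_x$. Their images have measure
zero, since $n\geq3$. A point $\xi\in\Sigma_x$ outside these images remains
regular when transported along each $c(\cdot,u)$. On the regular set the
connection is smooth and has zero curvature, so the result of transporting
$\xi$ to $x'$ is independent of $u$. By continuity this holds for all $\xi$.
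\end{proof}

\section{Parallel sections and geodesics}

Along a geodesic $\gamma$ we consider the scalar equation
\begin{equation}\label{jac}
\ddot a+R(\dot\gamma)a=0 .
\end{equation}
Two points of $\gamma$ are conjugate if and only if a non-trivial solution
vanishes at both (Appendix A).

\begin{lem}\label{geo}
If $a$ is a non-trivial solution of (\ref{jac}), then
$[a\dot\gamma,-\dot a]$ is parallel along $\gamma$ on any interval where
$a\geq0$.
\end{lem}

\begin{proof}
The equations of parallel transport are
\[
\dot y^i+\Gamma^i_j(\gamma,y)\dot\gamma^j+s\dot\gamma^i=0,\qquad
\dot s=\rho_j(\gamma,y)\dot\gamma^j .
\]
For $y=a\dot\gamma$ with $a\geq0$ they reduce, by homogeneity and the
geodesic equation, to $s=-\dot a$ and $\dot s=R(\dot\gamma)a$.
\end{proof}

For $y\in T_xM$ let $\gamma_y$ be the maximal geodesic with initial velocity
$y$, the constant curve if $y=0$. Let $a_{y,s}$ be the solution of
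(\ref{jac}) along $\gamma_y$ with $a(0)=1$, $\dot a(0)=-s$. We denote by
$U_x$ the set of those $[y,s]\in\Sigma_x$ for which $a_{y,s}$ has a positive
zero in the domain of $\gamma_y$. If $t_1$ is the first such zero we put
\[
\Exp_x[y,s]=\gamma_y(t_1).
\]
These definitions do not depend on the representative of the ray. The set
$U_x$ contains the north pole, which is mapped to $x$, and does not contain
the south pole.

Sturm's separation theorem has two consequences which we shall use
repeatedly. First, if $[y,s]\in U_x$ and $s'>s$, then $a_{y,s'}$ vanishes
strictly before $a_{y,s}$ does. So $U_x$ meets each meridian in an arc
beginning at the north pole. Second, $\Exp_x$ maps this arc onto the part of
$\gamma_y$ which precedes the first point conjugate to $x$.

\begin{lem}\label{exp}
The union of the $U_x$ is open in $\Sigma$. The map $\Exp$ is $C^1$ on it,
and smooth at regular points. The derivative of $y\mapsto\Exp_x[y,1]$ at
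$y=0$ is the identity. Parallel transport along $\gamma_y$ takes
$[y,s]\in U_x$ to the north pole at $\Exp_x[y,s]$.
\end{lem}

\begin{proof}
The functions $\Gamma^i$ and $R$ are homogeneous of degree 2, and hence are
$C^1$ on $TM$. So $\gamma_y(t)$ and $a_{y,s}(t)$ are $C^1$ in all their
arguments, and smooth where $y\neq0$. The zero $t_1$ is simple, and the
implicit function theorem gives the first two assertions. When $s=1$ we have
$t_1\to1$ as $y\to0$, and $\Exp_x[y,1]=\exp_x(t_1y)$, which gives the third.
The last follows from Lemma~\ref{geo}, since $\dot a_{y,s}(t_1)<0$.
\end{proof}

There is a similar map near the south pole. For small $y$ the function
$a_{y,-1}$ has a zero $t_0$ near $-1$, and we put
$\Exp'_x[y,-1]=\gamma_y(t_0)$. This map has the same regularity as $\Exp$,
and its derivative at $y=0$ is minus the identity. Parallel transport takes
$[y,-1]$ to the south pole at $\gamma_y(t_0)$.

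\section{The developing map}

We lift the spray and the connection to $\Mt$, and let $N$ be the set of
parallel sections of $\Sigma$ over $\Mt$. By Proposition~\ref{flat} exactly
one such section passes through each point of $\Sigma$. This defines a map
$e:\Sigma\to N$ whose restrictions $e_x:\Sigma_x\to N$ are bijections. We
give $N$ the topology in which they are homeomorphisms, and write
$\xi_p(x)=e_x^{-1}(p)$, which is continuous in $(x,p)$. Put
\[
\delta(x)=e_x[0,1],\qquad \delta'(x)=e_x[0,-1],\qquad
Z_p=\delta^{-1}(p)\cup\delta'^{-1}(p).
\]
Thus $Z_p$ is the set of points at which the section $\xi_p$ passes through a
pole.

\begin{thm}\label{dev}
Let $M$ be a manifold of dimension $n\geq3$ with an isotropic projective
class of sprays. Then $N$ has a smooth structure, diffeomorphic to the
standard $S^n$, with the following properties.
\begin{enumerate}
\item The maps $\delta,\delta':\Mt\to N$ are smooth local diffeomorphisms.
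\item Each $e_x$ is a $C^1$ diffeomorphism, $e$ is smooth at regular points,
and
\begin{equation}\label{polar}
\delta\circ\Exp_x=e_x\quad\mbox{on }U_x .
\end{equation}
\item The group $\pi_1(M)$ acts on $N$ by diffeomorphisms, and $e$ and
$\delta$ are equivariant.
\end{enumerate}
\end{thm}

\begin{proof}
Equation (\ref{polar}) is the last assertion of Lemma~\ref{exp}. Since
$\Exp_x$ is invertible near the north pole, it shows that $\delta$ is a local
homeomorphism. The same holds for $\delta'$, because
$\delta'\circ\Exp'_x=e_x$ near the south pole. So $Z_p$ is closed and
discrete, and $\Mt-Z_p$ is connected.

As charts on $N$ we use the restrictions of the $e_x$ to regular points.
They cover $N$, since $Z_p\neq\Mt$. If $\xi_p(x)$ and $\xi_p(x')$ are both
regular, join $x$ to $x'$ by a path in $\Mt-Z_p$. Points near $\xi_p(x)$
remain regular when transported along this path, so $e_{x'}^{-1}\circ e_x$ is
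smooth near $\xi_p(x)$. The charts are therefore compatible. On the regular
set $e$ is then a smooth submersion, whose kernel is spanned by the $D_j$.

Take any $z\in\Mt$. The map $(x,y)\mapsto(x,\Exp_x[y,1])$ is a $C^1$
diffeomorphism near $(z,0)$. So for $x$ close to $z$, but different from it,
we have $z=\Exp_x[y,1]$ where $y\neq0$ and the derivative of $\Exp_x$ is
invertible. Near $z$, therefore, $\delta=e_x\circ\Exp_x^{-1}$ is a composite
of smooth local diffeomorphisms. The same argument applies to $\delta'$.

We can now read (\ref{polar}) in the other direction:\ it shows that $e_x$ is
a $C^1$ local diffeomorphism at the north pole. The same is true at the south
pole, so $e_x:\Sigma_x\to N$ is a $C^1$ diffeomorphism. Smooth manifolds which
are $C^1$ diffeomorphic are smoothly diffeomorphic \cite[Chapter 2]{HirB}, so
$N$ is the standard sphere.

Finally, a deck transformation preserves the connection and the poles. It
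therefore permutes the parallel sections, and takes charts to charts.
\end{proof}

We call $\delta$ the {\em developing map}, and the action of $\pi_1(M)$ on
$N$ the {\em holonomy}.

\begin{thm}\label{top}
For a simply connected manifold $M$ of dimension $n\geq3$ the following are
equivalent:
\begin{enumerate}
\item $M$ carries an isotropic spray;
\item $M$ carries a Finsler function of scalar flag curvature;
\item $M$ carries a Riemannian metric of constant curvature 1;
\item $M$ is diffeomorphic to $S^n$, or is non-compact and parallelizable.
\end{enumerate}
Completeness is not required in any of these statements.
\end{thm}

\begin{proof}
Clearly 3 implies 2, and 2 implies 1. Assume 1. If $M$ is compact then
$\delta$ is a covering map, and so a diffeomorphism. Otherwise $M$ has the
homotopy type of a complex of dimension less than $n$, so that $\delta$ is
null-homotopic and $TM\cong\delta^*TS^n$ is trivial. Thus 1 implies 4. By
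Hirsch's theorem \cite{Hir} a non-compact parallelizable $n$-manifold can be
immersed in $\R^n$, and hence in $S^n$. Pulling back the round metric shows
that 4 implies 3.
\end{proof}

So there is no isotropic spray on an exotic sphere, on $S^2\times S^2$, or on
$\C P^2\times\R^k$. The theorem also restricts fundamental groups.

\begin{cor}
If a closed manifold with an isotropic spray has finite holonomy, it is
finitely covered by $S^n$. In particular, no closed $n$-manifold with
fundamental group $SL(k,\mathbb{Z})$, $k\geq n+2$, carries an isotropic spray.
\end{cor}

\begin{proof}
The developing map passes to a finite cover of $M$, on which it is a covering
map. For the second assertion we use the theorem of Brown, Fisher and Hurtado
\cite{BFH} that a smooth action of $SL(k,\mathbb{Z})$ on a closed manifold of
dimension at most $k-2$ has finite image.
\end{proof}

In the next proof, and in Section 5, we use the following elementary fact.
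Suppose that a locally bounded form $\alpha$ is smooth outside a closed
discrete set, and that $d\alpha$ there agrees with a globally smooth form
$\beta$. Then $d\alpha=\beta$ everywhere in the sense of distributions, since
the boundary terms on small spheres tend to zero.

\begin{cor}
If $M$ carries an isotropic spray and $\pi_1(M)$ is amenable, then the real
Pontryagin classes of $M$ vanish.
\end{cor}

\begin{proof}
Linearizing the connection along $\xi_p$ gives a flat linear connection
$\nabla^p$ on $T\Mt\oplus\R$ over $\Mt-Z_p$. Its non-constant coefficients are
the values of $\Gamma^i_{jk}$ and $-V_k(\rho_j)$ on $\xi_p$. These are
homogeneous of degree 0, and so are locally bounded on $\Mt$, uniformly in $p$.

Let $\nabla^0$ be the lift of a linear connection on $TM\oplus\R$, with
curvature $\Phi$, and put $T=\nabla^p-\nabla^0$. The curvature of
$\nabla^0+tT$ is $(1-t)\Phi+(t^2-t)T\wedge T$. So the Chern-Weil transgression
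formula gives a primitive $\alpha_p$ of any Pontryagin form of $\nabla^0$, on
$\Mt-Z_p$, which is a polynomial in $\Phi$ and $T$. It is locally bounded
uniformly in $p$, and is therefore a distributional primitive on $\Mt$.

By amenability the holonomy preserves a probability measure on $N$. The average
of the $\alpha_p$ with respect to it passes to $M$. The Pontryagin form is thus
exact as a current, and so its class is zero.
\end{proof}

\section{From multipliers to Finsler functions}

Following \cite{CMS} we call a symmetric tensor $h_{ij}$ a {\em multiplier\/}
for a projective class if
\[
h_{ij}y^j=0,\quad V_k(h_{ij})=V_j(h_{ik}),\quad \nabla h=0,\quad
h_{ik}W^k_j=h_{jk}W^k_i .
\]
Here $\nabla$ is the dynamical covariant derivative and $W$ the Weyl curvature,
so the last condition is vacuous for us. The multiplier is {\em positive
quasi-definite\/} if $h_{ij}w^iw^j>0$ whenever $w$ is not a multiple of $y$.

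We need the following results from \cite[Sections 3--5]{CMS}. The Hessian of a
Finsler function is a positive quasi-definite multiplier for its geodesic
class. Conversely, let $h$ be a positive quasi-definite multiplier and $O$ a
contractible coordinate neighbourhood. Then $h$ is the Hessian of a
positively-homogeneous function $F_0$ on $T^\circ O$ whose Euler-Lagrange
equations are satisfied by the sprays of the class. These equations are
equivalent to the Rapcs\'ak conditions
\begin{equation}\label{rap}
H_j(\theta_i)=H_i(\theta_j),\qquad \theta_i=V_i(F_0).
\end{equation}
For non-zero $y,w\in T_xM$ the Weierstrass excess function
\[
E(y,w)=F_0(w)-\theta_i(y)w^i
\]
is positive unless $w$ is a positive multiple of $y$, in which case it is zero.
If $F_0$ happens to be positive it is a Finsler function.

Two choices of $F_0$ differ by a function linear in $y$, so $E$ is globally
defined. Our plan is to average it over the fields of geodesics provided by the
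parallel sections. For $x\notin Z_p$ write $\xi_p(x)=[y_p(x),s_p(x)]$.

\begin{lem}\label{closed}
The 1-form $\theta_p=\theta_i(x,y_p(x))dx^i$ is closed on $O\subset\Mt$ in the
sense of distributions.
\end{lem}

\begin{proof}
The $\theta_i$ are homogeneous of degree 0, so they are functions on the regular
set of $\Sigma$, and $\theta_p$ is locally bounded uniformly in $p$. Outside
$Z_p$ the graph of $\xi_p$ is tangent to the $D_j$, whence
\[
\frac{\partial}{\partial x^j}\big(\theta_i(x,y_p(x))\big)
=D_j(\theta_i)=H_j(\theta_i)-sh_{ij}.
\]
This is symmetric in $i$ and $j$ by (\ref{rap}). The points of $Z_p$ are
removable, as remarked above.
\end{proof}

\begin{lem}\label{smooth}
If $\nu$ is a smooth positive density on $N$, then
$\beta=\int_N\theta_p\,d\nu(p)$ is a smooth closed 1-form on $O$.
\end{lem}

\begin{proof}
Consider the map
\[
O\times S^{n-1}\times[0,\pi]\to N,\qquad
(x,v,\alpha)\mapsto e_x[v\sin\alpha,\cos\alpha].
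\]
It is smooth for $0<\alpha<\pi$. For small $\alpha\geq0$ its value is
$\delta(\gamma_v(t))$, where $t$ is the zero near 0 of the solution of
(\ref{jac}) with $a(0)=\sin\alpha$, $\dot a(0)=-\cos\alpha$. It is therefore
smooth up to $\alpha=0$. Using $\delta'$ we see likewise that it is smooth up to
$\alpha=\pi$.

For fixed $x$ this map is a diffeomorphism from $S^{n-1}\times(0,\pi)$ onto $N$
less two points. So $\nu$ pulls back to $J(x,v,\alpha)\,dv\,d\alpha$, where $J$
is smooth up to the boundary, and
\[
\beta_i(x)=\int\theta_i(x,v)J(x,v,\alpha)\,dv\,d\alpha
\]
is smooth. By Lemma~\ref{closed} and Fubini's theorem $\beta$ is closed.
\end{proof}

\begin{thm}\label{fins}
Let $M$ have dimension $n\geq3$ and finite fundamental group. Every positive
quasi-definite multiplier of an isotropic projective class on $M$ is the Hessian
of a globally-defined Finsler function with that geodesic class. Thus the class
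is globally metrizable if and only if it has such a multiplier.
\end{thm}

\begin{proof}
Choose a smooth positive density $\nu$ on $N$ of total mass 1 which is invariant
under the holonomy, as we may because the group is finite. On $T^\circ\Mt$ put
\[
F(x,w)=\int_N E(y_p(x),w)\,d\nu(p).
\]
The integrand is defined and positive except when $p$ lies in the image under
$e_x$ of the closed meridian through $[w,0]$. This is a null set, so $F>0$. Over
$O$ we have $F=F_0-\beta_iw^i$. By Lemma~\ref{smooth}, $F$ is smooth, has Hessian
$h$, and has the same Euler-Lagrange equations as $F_0$. It is therefore a Finsler
function with the given geodesics. It is invariant under deck transformations, and
so passes to $M$.
\end{proof}

No assumption has been made about $H^2(M)$, completeness or geodesic
connectedness. Whatever the fundamental group may be, the theorem applies to
$\Mt$.

\section{The Hopf-Rinow property}

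We say that a projective class has the {\em Hopf-Rinow property\/} if for any
distinct $x,z\in\Mt$ there is a geodesic from $x$ to $z$ on which no point
conjugate to $x$ occurs before $z$. The geodesic class of a forward complete
Finsler function has this property, as one sees by taking a minimizing geodesic.

Completeness of a spray is not a projective notion. We replace it by a condition
on the {\em Funk function\/} $m:\TMO\to[-\infty,\infty)$, defined by
\[
m(y)=\inf\{s:\mbox{$a_{y,s}$ has a positive zero in the domain of $\gamma_y$}\}.
\]
For straight lines in a bounded convex domain this is the Funk metric. The use of
projective parameters to measure completeness goes back to Kobayashi \cite{Kob};
for other criteria for the geodesic connectedness of sprays see \cite{DP}.

A regular point $[y,s]$ lies in $U_x$ if and only if $s>m(y)$. So $m$ is upper
semicontinuous, by Lemma~\ref{exp}. It can be defined in the same way for any
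spray of the class.

\begin{lem}
If $\tilde\Gamma=\Gamma-2P\Delta$ then $\tilde m=m-P$. In particular, continuity
of the Funk function is a property of the projective class.
\end{lem}

\begin{proof}
The first positive zero of $a=a_{y,s}$ is the time at which $u=-\dot a/a$ blows
up, and $u$ is the solution of
\begin{equation}\label{ric}
\dot u=u^2+R(\dot\gamma)
\end{equation}
with $u(0)=s$. Let $\tilde t$ be the parameter for $\tilde\Gamma$ and
$\lambda=dt/d\tilde t$, so that $\lambda(0)=1$ and
$\dot\lambda=-2P(\dot\gamma)\lambda$. Then $\tilde u=\lambda(u-P)$ satisfies
\[
\frac{d\tilde u}{d\tilde t}=\tilde u^2+\lambda^2\big(R+P^2-\Gamma(P)\big),
\]
which is (\ref{ric}) for $\tilde\Gamma$. It blows up at the same point of the path
as $u$ does.
\end{proof}

For $z\in\Mt$ and $p=\delta(z)$ we put
\[
A_z=\{x\in\Mt:\xi_p(x)\in U_x,\ \Exp_x\xi_p(x)=z\}.
\]

\begin{lem}\label{reach}
The set $A_z$ is an open neighbourhood of $z$. Let $\gamma$ be a geodesic, and $a$
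a solution of (\ref{jac}) which is positive on $(0,t']$, such that
$\xi_p(\gamma(0))=[a(0)\dot\gamma(0),-\dot a(0)]$. If $\gamma(t')\in A_z$, then $a$
has a positive zero, and $\gamma$ passes through $z$ at the first such zero.
\end{lem}

\begin{proof}
The map $x\mapsto\Exp_x\xi_p(x)$ is continuous on an open set, and fixes $z$. By
(\ref{polar}) its values lie in the discrete set $\delta^{-1}(p)$, so it is locally
constant. For the second assertion, Lemma~\ref{geo} gives
$\xi_p(\gamma(t'))=[a(t')\dot\gamma(t'),-\dot a(t')]$, and we need only apply the
definition of $\Exp$ at $\gamma(t')$.
\end{proof}

\begin{thm}\label{HR}
An isotropic projective class on a manifold of dimension $n\geq3$ has the
Hopf-Rinow property if and only if its Funk function is continuous. In that case
the developing map is injective, and one of the following holds:
\begin{enumerate}
\item $\Mt$ is diffeomorphic to $S^n$, and all the geodesics issuing from any point
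of $\Mt$ meet again at a common first conjugate point;
\item $\Mt$ is diffeomorphic to $\R^n$, there are no conjugate points, and there is
exactly one geodesic path from any point of $\Mt$ to any other.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $m$ is continuous. Fix $z$ and put $p=\delta(z)$. We claim that $A_z$
is closed in $\Mt-\delta'^{-1}(p)$. Let $x_k\in A_z$ converge to a point $x$ of the
latter set. If $\xi_p(x)\in U_x$ then $x\in A_z$ by continuity. So we may assume
that $\xi_p(x)=[y,s]$ is regular, and write $\xi_p(x_k)=[y_k,s_k]$ with
$(y_k,s_k)\to(y,s)$. Since $s_k>m(y_k)$, the continuity of $m$ gives $s\geq m(y)$.

Choose an open neighbourhood $B\subset A_z$ of $z$ on which $\delta$ is injective.
There is an $\epsilon>0$ such that $e_x[y,s+\lambda]$, and
$e_{x_k}[y_k,s_k+\lambda]$ for large $k$, lie in $\delta(B)$ for
$0\leq\lambda\leq\epsilon$. By (\ref{polar}) and the uniqueness of lifts of paths,
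\[
\Exp_{x_k}[y_k,s_k+\lambda]=(\delta|_B)^{-1}\big(e_{x_k}[y_k,s_k+\lambda]\big).
\]
Take $\lambda=\epsilon$ and let $k\to\infty$. Since $[y,s+\epsilon]\in U_x$ we find
that $\Exp_x[y,s+\epsilon]\in B$. This point is $\gamma_y(t')$, where $a_{y,s}>0$ on
$[0,t']$. So $x\in A_z$ by Lemma~\ref{reach}, as claimed.

As $\Mt-\delta'^{-1}(p)$ is connected, it equals $A_z$. This provides the required
geodesic from $x$ to $z$ unless $\delta'(x)=p$. In that case take any geodesic from
$x$, and the solution with $a(0)=0$, $\dot a(0)=1$. The geodesic enters $A_z$ at
once, so by Lemma~\ref{reach} it has $z$ as its first conjugate point. Thus the
Hopf-Rinow property holds.

Conversely, assume the Hopf-Rinow property. Given $x$, every $z$ is either in the
image of $\Exp_x$ or is a first conjugate point of $x$. In the second case
$\delta(z)=\delta'(x)$, by Lemma~\ref{geo}. It follows from (\ref{polar}) that
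$\delta(z)=\delta(x)$ only if $z=x$. So $\delta$ is a diffeomorphism onto an open
set $\Omega\subset N$, and
\[
e_x(U_x)=\Omega-\{\delta'(x)\}\quad\mbox{for every }x.
\]

Suppose that $\delta'(x)\in\Omega$ for some $x$. Then $U_x$ contains a punctured
neighbourhood of the south pole, and hence contains every meridian. So $\Omega=N$,
and $m$ is identically $-\infty$ and in particular continuous. The first part of the
proof now shows that for every $x$ the geodesics from $x$ all meet at
$\delta^{-1}(\delta'(x))$. This is case 1.

Otherwise there are no conjugate points, and for every $x$ we have
$U_x=e_x^{-1}(\Omega)$, while $\Exp_x=\delta^{-1}\circ e_x$ is a $C^1$
diffeomorphism of $U_x$ onto $\Mt$. Stereographic projection from the south pole
makes $U_x$ an open star-shaped subset of $\R^n$, so we have case 2.

It remains to show that $m$ is lower semicontinuous in this case. If it is not, there
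are $y_k\to y\in T_x\Mt$ and numbers $s,s'$ with $m(y_k)<s<s'<m(y)$. Then $e_x[y,s]$
is in the closure of $\Omega$, while $e_x[y,s']\notin\Omega$. Extend $(y,s')$ to a
parallel section $(y(x'),s'(x'))$ of $T\Mt\oplus\R$ near $x$, and consider
\[
\Psi(x',\lambda)=e_{x'}[y(x'),s'(x')-\lambda],\qquad\lambda>0.
\]
The parallel section lies outside every $U_{x'}$, and so do the points to the south
of it. Hence $\Psi$ takes its values outside $\Omega$. The tangent space to the
family $(y(x'),s'(x')-\lambda)$ is spanned by $\partial/\partial s$ and the
$D_j-\lambda V_j$. These vectors and the $D_j$ together span everything, so $\Psi$ is
a submersion. Its image is thus an open set which contains $e_x[y,s]$ and misses
$\Omega$, a contradiction.
\end{proof}

\begin{cor}
Every forward complete Finsler manifold of scalar flag curvature with $n\geq3$ falls
under case 1 or case 2 of Theorem~\ref{HR}.
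\end{cor}

There are also two natural situations in which the condition holds although no metric
is given.

\begin{cor}\label{cpt}
Let $M$ be a closed manifold with an isotropic projective class. If $\pi_1(M)$ is
finite then the Hopf-Rinow property holds and we have case 1. If some spray of the
class has $R<0$ everywhere then it holds and we have case 2.
\end{cor}

\begin{proof}
If $\pi_1(M)$ is finite then $\delta$ is a diffeomorphism. Suppose that $s=m(y)$ were
finite, and put $z=\delta^{-1}(e_x[y,s])$. By (\ref{polar}), $\Exp_x[y,s+\epsilon]$
lies in $A_z$ for small $\epsilon>0$. Lemma~\ref{reach} then gives $[y,s]\in U_x$,
which is false. So $m$ is identically $-\infty$.

Now let $m$ be the Funk function of a spray with $R<0$, and fix a Riemannian metric on
$M$. If $s\leq0$ then $a_{y,s}$ is increasing for $t>0$, so $m\geq0$. By
semicontinuity and compactness $m\leq C|y|$. Along a geodesic, $u=m(\dot\gamma)$
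satisfies (\ref{ric}), since it separates the solutions which blow up from those which
do not.

Suppose that $y_k\to y$ and $m(y_k)\to s<m(y)$. The solution $v$ of (\ref{ric}) along
$\gamma_y$ with $v(0)=s$ is a limit of non-negative solutions. So $0\leq v<u$
throughout the future of $\gamma_y$, and
\[
\frac{d}{dt}\log\frac{u-v}{u}=v-\frac{R}{u}\geq c\,|\dot\gamma_y|
\]
for a constant $c>0$. A maximal geodesic in a closed manifold has infinite Riemannian
length, since the logarithm of its speed has bounded derivative with respect to arc
length. This contradicts $(u-v)/u\leq1$. Hence $m$ is continuous, and being finite it
gives case 2.
\end{proof}

\section{The two-dimensional case}

When $n=2$ every spray is isotropic, and the connection can still be defined. But the
last identity of Lemma~\ref{norm} may fail, and the connection then has curvature
$(H_1(\rho_2)-H_2(\rho_1))\partial/\partial s$.

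Our conclusions may fail with it. Shen's spray on $\R^2$, whose geodesics are the
anticlockwise unit circles traversed at constant speed, has $R=|y|^2$. Its Funk
function is identically $-\infty$, yet distant points are not joined by geodesics. The
Hessian of the Euclidean norm is a global positive quasi-definite multiplier for it,
yet it has no global Finsler function \cite{CMS,Shen}. So Theorems~\ref{fins} and
\ref{HR} are both false for $n=2$. The spiral spray on $\R^3$ of \cite[Section 8]{CMS}
shows in the same way that isotropy cannot be omitted from Theorem~\ref{fins}.

\section{Example}

On a closed simply connected manifold we have now disposed of cohomology, positivity
and the Hopf-Rinow property. One might therefore expect every isotropic class on $S^n$
to be metrizable. We show that this is false for $n=3$. The classes we use correspond
to the self-dual metrics of Tod and Kamada, in the twistor description given by Nakata
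\cite{Nak}. We verify the properties we need directly.

Let $M_0\cong\R P^3$ be the bundle of oriented tangent directions of the unit sphere
$S^2$. A stereographic coordinate $z$ gives coordinates $(z,\vartheta)$ on $M_0$, where
$\vartheta$ is the argument of the direction. Fix $\phi\in C^\infty(S^2)$. Given an
oriented circle $z(t)$, extend the restriction of $\phi$ to it harmonically over the
disc on its left, and let $\psi(t)$ be the boundary value of any harmonic conjugate. We
take as paths the curves
\[
(z(t),\ \arg\dot z(t)+\psi(t)),
\]
together with the fibres of $M_0$, in both orientations. This definition does not depend
on the stereographic coordinate. We define a function on the space of oriented circles
by
\[
\Lambda=1+\frac{1}{2\pi}\oint\frac{\partial\phi}{\partial n}\,ds,
\]
where the normal points out of the disc. The integral is conformally invariant.

\begin{lem}\label{family}
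If $\Lambda>0$ everywhere, these paths are the geodesics of an isotropic projective class
on $M_0$.
\end{lem}

\begin{proof}
For $(c,b)\in\C^2$ put
\[
\gamma_{c,b}(t)=\Big(c+be^{it},\ t+\frac{1}{2\pi}\,\mathrm{p.v.}\!\int_0^{2\pi}
\phi(c+be^{it'})\cot\frac{t-t'}{2}\,dt'\Big).
\]
As the stereographic coordinate varies, these formulas give all the paths except the
negatively oriented fibres. Those are dealt with by the reflection
$(z,\vartheta)\mapsto(\bar z,-\vartheta)$, which replaces $\phi(z)$ by $-\phi(\bar z)$.
We put $\Lambda=1$ when $b=0$.

A variation $X=(\alpha,\beta)$ of $(c,b)$ gives a variation field $J_X$ along
$\gamma_{c,b}$. For $K=(0,ib)$ we have $J_K=\dot\gamma_{c,b}-\partial/\partial\vartheta$.
Put
\[
\ell(X)=\frac{1}{2\pi}\int_0^{2\pi}d\phi_{c+be^{it'}}
\big(i(\alpha-\beta e^{it'})\big)\,dt',\qquad AX=X+\ell(X)K .
\]
Then $\det A=1+\ell(K)=\Lambda$, so $A$ is invertible. Let $L_t$ be the plane
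$\alpha+\beta e^{it}=0$. From the identity
\[
(e^{it'}-e^{it})\cot\frac{t-t'}{2}=-i(e^{it'}+e^{it})
\]
we find that $J_X(t)=\ell(X)\partial/\partial\vartheta$ for $X\in L_t$. So $J_{AX}(t)$ is
then tangent to the path.

The $J_X(t)$ span the normal plane $TM_0/\langle\dot\gamma_{c,b}\rangle$, since their
$z$-components are arbitrary and $J_K$ supplies $\partial/\partial\vartheta$. So the normal
part of $J_{AX}(t)$ vanishes precisely for $X\in L_t$. There is therefore a frame of the
normal bundle in which this normal part is
\[
w(t)=\alpha e^{-it/2}+\beta e^{it/2},
\]
the general solution of $\ddot w+\frac14w=0$ in $\C=\R^2$.

No non-zero solution has a double zero. So the map taking $(c,b,t)$ to the tangent direction
of $\gamma_{c,b}$ at $t$ is a local diffeomorphism. Now consider the paths through a given
point of $M_0$ whose projections have a given oriented tangent. They are indexed by the
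curvature of the projected circle. The slope $\dot\vartheta/|\dot z|$ has non-zero derivative
with respect to this curvature, and tends to $\pm\infty$ as the circle shrinks to a point on
either side. Hence there is exactly one path in each direction, and it depends smoothly on the
direction. Parametrizing the paths by constant Riemannian speed we obtain a spray.

The normal parts of its Jacobi fields are the solutions of a scalar equation, so by Appendix A
it is isotropic.
\end{proof}

The space of oriented circles carries a M\"obius-invariant Lorentz metric. In terms of the
Euclidean centre $c=c_1+ic_2$ and radius $r$, or of the spherical centre and the spherical
radius $\sigma\in(0,\pi)$, it is
\begin{equation}\label{dS}
\frac{dr^2-dc_1^2-dc_2^2}{r^2}=\frac{d\sigma^2-g_{S^2}}{\sin^2\sigma}.
\end{equation}
Its Hodge operator is given by
\[
{*df}=r^{-1}\big(f_r\,dc_1\wedge dc_2+(f_2\,dc_1-f_1\,dc_2)\wedge dr\big),
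\]
where subscripts denote partial derivatives.

\begin{lem}\label{wave}
Let $F$ be a Finsler function on $M_0$ with these geodesics which is independent of
$\vartheta$. Then the momentum $\mu=\partial F/\partial\dot\vartheta$ is a function on the
space of oriented circles. Its differential has positive square with respect to (\ref{dS}), and
\[
d(\Lambda^2{*d\mu})=0,\qquad d{*d(\Lambda\mu)}=0 .
\]
\end{lem}

\begin{proof}
The momentum is constant along geodesics and invariant under translation of $\vartheta$, which
proves the first assertion. The exterior derivative of the Hilbert form passes to a closed
2-form $\omega$ on the space of paths (Appendix A). Translation of $\vartheta$ acts on that
space with generator $-K$, so $i_K\omega=d\mu$.

By (\ref{omega}) the form $A^*\omega$ vanishes on every $L_t$. Comparing Fourier coefficients in
$t$ we find that
\[
A^*\omega=k_0(d\alpha_1\wedge d\alpha_2-d\beta_1\wedge d\beta_2)
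+\operatorname{Re}(k\,d\alpha\wedge d\beta)
\]
with $k_0\in\R$ and $k\in\C$. Take $X=(-\beta e^{it},\beta)\in L_t$ with $\beta\neq0$, and let
$X'$ be its derivative with respect to $t$. The normal part of $J_{AX'}(t)$ is minus the
derivative at $t$ of the normal part of $J_{AX}$, and is non-zero. Since the Hessian of $F$ is
positive quasi-definite, (\ref{omega}) shows that
\[
A^*\omega(X,X')=k_0|\beta|^2+\operatorname{Re}(ik\beta^2e^{it})
\]
never vanishes. Thus $|k_0|>|k|$.

Write $b=re^{i\chi}$, so that $K=\partial/\partial\chi$, and let $u(c,r)$ be the Euclidean mean
of $\phi$ over the circle. Then
\[
\Lambda=1+ru_r,\qquad \ell=(\Lambda-1)d\chi+u_2\,dc_1-u_1\,dc_2 .
\]
Put $\Theta=d\chi-u_2\,dc_1+u_1\,dc_2$. Darboux's equation $u_{rr}+u_r/r=u_{11}+u_{22}$ gives
$d\Theta={*d\Lambda}$. Since $A^{-1}X=X-\ell(X)K/\Lambda$, we obtain $\omega$ from $A^*\omega$ by
substituting $dc$ for $d\alpha$ and $e^{i\chi}(dr+ir\Theta/\Lambda)$ for $d\beta$. With
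$ke^{i\chi}=k_1+ik_2$ the result is
\[
\omega=\Theta\wedge d\mu+\Lambda\,{*d\mu},\qquad
d\mu=\frac{r}{\Lambda}(k_0\,dr+k_2\,dc_1+k_1\,dc_2).
\]
So $d\mu$ has positive square. The equation $d\omega=0$ reads
$2\,d\Lambda\wedge{*d\mu}+\Lambda\,d{*d\mu}=0$. Together with $d{*d\Lambda}=0$ this gives both of
the stated equations.
\end{proof}

We now choose $\phi$ so that $\Lambda$ is close to 1 but oscillates rapidly. Let $\lambda$ denote
colatitude on $S^2$, and $P_l$ the Legendre polynomial of degree $l$.

\begin{thm}\label{ex}
For all sufficiently large $l$ the function $\phi=l^{-3/4}P_l(\cos\lambda)$ defines an isotropic
projective class on $M_0$. Its lift to $S^3$ has all its geodesics closed, and has the Hopf-Rinow
property. It is not the geodesic class of any Finsler function on $S^3$, and has no global positive
quasi-definite multiplier.
\end{thm}

\begin{proof}
For a circle of spherical radius $\sigma$ whose centre has colatitude $\lambda$, the mean value
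formula for spherical harmonics gives
\[
\Lambda=1+l^{-3/4}\sin\sigma\,\frac{d}{d\sigma}\big(P_l(\cos\sigma)\big)P_l(\cos\lambda).
\]
By Appendix B, $\Lambda=1+O(l^{-1/4})$ uniformly. So $\frac12\leq\Lambda\leq2$ for large $l$, and
Lemma~\ref{family} applies. The geodesics are closed by construction, and Corollary~\ref{cpt} gives
the Hopf-Rinow property. By Theorem~\ref{fins} it only remains to exclude a Finsler function.

Suppose that there is one for infinitely many $l$. Translations of $\vartheta$ and rotations of $S^2$
about its polar axis preserve the class. They lift to a torus action on $S^3$ which includes the deck
transformation. Since the Rapcs\'ak conditions are linear we may average over this torus.
Lemma~\ref{wave} then provides a function $\mu=\mu^{(l)}(\sigma,\lambda)$ with
$|\mu_\sigma|>|\mu_\lambda|$, for which
\[
\frac{1}{\sin\sigma}\int_{S^2}\Lambda^2\mu_\sigma
\]
is independent of $\sigma$. Multiply $\mu$ by a constant so that this quantity is 1. Then
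$\mu_\sigma>|\mu_\lambda|$ and
\begin{equation}\label{flux}
{\textstyle\frac14}\sin\sigma\leq\frac{d}{d\sigma}\int_{S^2}\mu\leq4\sin\sigma .
\end{equation}
After the subtraction of constants, the $\mu^{(l)}$ are therefore bounded in the Sobolev space
$W^{1,1}$ of $[\pi/4,3\pi/4]\times S^2$. A subsequence converges in $L^1$ to a function $\mu^\infty$.
By (\ref{flux}), $\mu^\infty$ is not independent of $\sigma$. We shall derive a contradiction by showing
that it is.

Put $\kappa=(\sin\lambda/\sin\sigma)^{1/2}$. The wave equation for $\Lambda\mu$ says that
$Y=\kappa\Lambda\mu$ satisfies
\[
Y_{\sigma\sigma}-Y_{\lambda\lambda}=qY,
\]
where $q$ is smooth on $(0,\pi)^2$ and independent of $l$. Let $\zeta$ be a smooth function with compact
support in $(\pi/4,3\pi/4)\times(0,\pi)$, and put $L=l+\frac12$. Testing the equation against
$\zeta e^{iL(\sigma\pm\lambda)}$ gives
\[
\iint Ye^{iL(\sigma\pm\lambda)}(\zeta_\sigma\mp\zeta_\lambda)\,d\sigma\,d\lambda=O(l^{-1}).
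\]
The same estimate holds with $\kappa\mu$ in place of $Y$, by one integration by parts and the $W^{1,1}$
bound. So it holds for their difference, $\kappa(\Lambda-1)\mu$. By Appendix B, on the support of $\zeta$,
\[
\kappa(\Lambda-1)=-\frac{2}{\pi}\,l^{-3/4}
\Big(\sin(L\sigma-\pi/4)\cos(L\lambda-\pi/4)+O(l^{-1})\Big).
\]
The product of the trigonometric term with $e^{iL(\sigma\pm\lambda)}$ is a non-zero constant plus constant
multiples of $e^{2iL\sigma}$, $e^{\pm2iL\lambda}$ and $e^{2iL(\sigma\pm\lambda)}$, the constants being
independent of $l$. Multiply the estimate by $l^{3/4}$ and pass to the limit, using the $L^1$ convergence
and the Riemann-Lebesgue lemma. We obtain
\[
\iint\mu^\infty(\zeta_\sigma\mp\zeta_\lambda)\,d\sigma\,d\lambda=0
\]
for both signs. Hence $\mu^\infty$ is independent of $\sigma$.
\end{proof}

\section{Concluding remarks}

For isotropic sprays on manifolds with $n\geq3$ and finite fundamental group, the global metrizability
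problem is reduced by Theorem~\ref{fins} to the existence of a positive quasi-definite solution of the linear
multiplier equations. Theorem~\ref{ex} shows that this can fail under the most favourable conditions on the
topology and the geodesics. We have not given a criterion for it to hold.

When the fundamental group is infinite the holonomy becomes important. For a projectively flat spray it is a
group of projective transformations of the sphere, whereas in general we know only that it consists of
diffeomorphisms. We do not know whether the Pontryagin classes must vanish when $\pi_1(M)$ is not amenable.
Nor do we know whether a closed manifold with $n\geq3$ and infinite fundamental group can carry an isotropic
spray which is not projectively flat.

\section*{Appendix A:\ formulas for sprays}

We follow the conventions of \cite{CMS}; a general reference is \cite{Shen}. For a spray
$\Gamma=y^i\partial/\partial x^i-2\Gamma^i\partial/\partial y^i$ we write
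\[
V_i=\frac{\partial}{\partial y^i},\quad \Gamma^i_j=V_j(\Gamma^i),\quad
\Gamma^i_{jk}=V_k(\Gamma^i_j),\quad
H_j=\frac{\partial}{\partial x^j}-\Gamma^i_jV_i .
\]
Then $[V_j,H_k]=-\Gamma^i_{jk}V_i$ and $[H_j,H_k]=-R^i_{jk}V_i$, where
\[
R^i_j=R^i_{jk}y^k,\qquad R^i_{jk}={\textstyle\frac13}\big(V_k(R^i_j)-V_j(R^i_k)\big).
\]
We put $R=R^i_i/(n-1)$. The sprays projectively equivalent to $\Gamma$ are $\tilde\Gamma=\Gamma-2P\Delta$,
where $\Delta=y^iV_i$ and $P$ is positively homogeneous of degree 1. For them $\tilde R=R+P^2-\Gamma(P)$.

Jacobi fields satisfy $\nabla^2J^i+R^i_jJ^j=0$, and this equation passes to the normal bundle
$TM/\langle\dot\gamma\rangle$ of the geodesic. The spray is isotropic exactly when $R^i_j$ acts on the normal
bundle as a scalar. In that case the components of normal Jacobi fields in a parallel frame are the solutions
of (\ref{jac}). Conversely, in any frame we have $\nabla=d/dt+B$ for some matrix $B$, and the equation is
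\[
\ddot w+2B\dot w+\big(\dot B+B^2+(R^i_j)\big)w=0 .
\]
If it has the same solutions as a scalar second-order equation, then $B$ is scalar, and hence so is $(R^i_j)$.

Let $F$ be a Finsler function with Hessian $h$. The exterior derivative of its Hilbert form $V_i(F)dx^i$ passes
to the space of geodesic paths, where it is given on Jacobi fields by
\begin{equation}\label{omega}
\omega(J_1,J_2)=h(\nabla J_1,J_2)-h(\nabla J_2,J_1).
\end{equation}
The right-hand side may be evaluated at any point of the geodesic. See \cite{CMS2}.

\section*{Appendix B:\ Legendre polynomials}

With $L=l+\frac12$ we have, uniformly on compact subsets of $(0,\pi)$,
\begin{align*}
P_l(\cos\sigma)&=\Big(\frac{2}{\pi l\sin\sigma}\Big)^{1/2}
\big(\cos(L\sigma-\pi/4)+O(l^{-1})\big),\\
\frac{d}{d\sigma}P_l(\cos\sigma)&=-l\Big(\frac{2}{\pi l\sin\sigma}\Big)^{1/2}
\big(\sin(L\sigma-\pi/4)+O(l^{-1})\big);
\end{align*}
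see \cite[Sections 8.21 and 8.8]{Sz}. We also need a bound which is valid up to the endpoints. By Legendre's
equation the function
\[
(1-x^2)^2P_l'(x)^2+l(l+1)(1-x^2)P_l(x)^2
\]
has derivative $-2l(l+1)xP_l(x)^2$. Its maximum on $[-1,1]$ is therefore at $x=0$, where it is $O(l)$ by the
formulas above. Hence $\sin\sigma\,\frac{d}{d\sigma}P_l(\cos\sigma)=O(l^{1/2})$ uniformly on $[0,\pi]$. Finally,
$|P_l|\leq1$ on $[-1,1]$.

\end{document}
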